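# Quantum stabilization and phase coexistence in anharmonic crystals without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen both parts of the theory of quantum anharmonic crystals of Kargol, Kondratiev and Kozitsky. First, we compare a crystal with vector displacements, asymmetric potentials and matrix couplings to an even scalar ferromagnetic crystal. Uniqueness of the Gibbs state and the spectral gap pass from the scalar crystal to the general one. In particular, the stabilization condition $\hat J<m\Delta_m^2$ gives uniqueness at all temperatures for $O(\nu)$ double wells, for every $\nu$ and in arbitrary external fields. The tool is a vector Ding–Song–Sun inequality that needs no symmetry. Second, we prove a first-order transition for every continuous superquadratic scalar potential, in every dimension $d\ge2$ and for every mass, with a coupling threshold that is uniform as the temperature tends to zero.

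## 1. Setting and results

### 1.1 The model

For finite $\Lambda\subset\mathbb Z^d$ and displacements $x_\ell\in\mathbb R^\nu$, let
$$
H_\Lambda=\sum_{\ell\in\Lambda}\frac{|p_\ell|^2}{2m}+\mathcal V_\Lambda,\qquad
\mathcal V_\Lambda(x)=\sum_{\ell\in\Lambda}W_\ell(x_\ell)-\frac12\sum_{\ell,\ell'\in\Lambda}x_\ell\cdot\mathbf J_{\ell\ell'}x_{\ell'} .
$$
The continuous potentials $W_\ell$ include the harmonic term. Each satisfies
$$
W_\ell(x)\ge A|x|^{2+\delta}-B\quad\text{for some }A,\delta>0,\ B\in\mathbb R. \tag{1}
$$
The matrices satisfy $\mathbf J_{\ell'\ell}=\mathbf J_{\ell\ell'}^{T}$ and $\|\mathbf J_{\ell\ell'}\|\le J_{\ell\ell'}$, where $J$ is symmetric with zero diagonal. As in [KKK], we assume $\sup_\ell\sum_{\ell'}J_{\ell\ell'}(1+|\ell-\ell'|)^{\alpha d}<\infty$ for some $\alpha>1$. Put $\hat J=\sup_\ell\sum_{\ell'}J_{\ell\ell'}$. The model of [KKK] has $\mathbf J_{\ell\ell'}=J_{\ell\ell'}\mathrm{Id}$.

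Let $S_\beta$ be the circle of length $\beta$. For $h\in L^2(S_\beta;\mathbb R^\nu)^\Lambda$, let $\langle\cdot\rangle_{\Lambda,h}$ be the probability measure on continuous loops with density proportional to
$$
\exp\Big(-\int_0^\beta\mathcal V_\Lambda(\omega(\tau))\,d\tau+\sum_\ell\int_0^\beta h_\ell\cdot\omega_\ell\,d\tau\Big).
$$
The underlying measure is Lebesgue measure for the starting point times the Brownian bridge of diffusivity $1/m$. The Gibbs kernel $\pi_\Lambda(\cdot|\xi)$ corresponds to $h_\ell=\sum_{\ell'\notin\Lambda}\mathbf J_{\ell\ell'}\xi_{\ell'}$.

The tempered configurations $\Omega^{\rm t}$ are those of [KKK, §2.4]. They are defined by weighted summability of $\|\xi_\ell\|_{L^2}^2$, with weights determined by $J$. We write $\mathcal G^{\rm t}$ for the set of solutions of the DLR equations supported on $\Omega^{\rm t}$.

### 1.2 Previous results

**Stabilization.** For $\nu=1$, ferromagnetic couplings and a class of even potentials, $\mathcal G^{\rm t}$ is a singleton at all temperatures if $\hat J<m\Delta_m^2$. Here $\Delta_m$ is the smallest level spacing of a comparison oscillator. See [KP] and [KKK, Thm 4.10], which build on [AKKR].

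For rotation-invariant vector crystals, the same condition was known to give decay of correlations in certain states and normal fluctuations [KKK, Thms 4.9, 4.12]. Uniqueness was left open in [KKK, §4.6], because the FKG inequality is unavailable.

The general criterion [KKK, Prop. 2.14] needs no symmetry, but for multi-well potentials it degenerates as $\beta\to\infty$. Cluster expansions [MVZ, RZ] are uniform in $\beta$, but require a perturbatively small mass.

**Transitions without symmetry.** For $\nu=1$ and nearest-neighbour coupling $J$, a first-order transition was proved when $d\ge3$, $m>m_*(\beta)$ and $J>J_*(\beta)$; see [KK] and [KKK, Thm 3.25]. For symmetric double wells there is a Peierls argument that includes $d=2$ [AKR].

**Correlation inequalities.** Ding, Song and Sun [DSS] proved that the influence of a field increment in an Ising ferromagnet is largest in zero background field. Abdelghani, Bauerschmidt, Bodineau and Dagallier [ABBD], and Ho [Ho], recently extended this to scalar even ferromagnets in the class of [EMN].

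### 1.3 New results

A *reference potential* is an even $w\in C^2(\mathbb R)$ that satisfies (1) and has $w''$ nondecreasing on $[0,\infty)$. Double wells are allowed. For $W\in C^1(\mathbb R^\nu)$, write $W\succeq w$ if
$$
(\nabla W(x)-\nabla W(y))\cdot e\ge 2w'(r)\quad\text{whenever }x-y=2re,\ r\ge0,\ |e|=1. \tag{2}
$$
This is the modulus of convexity of Andrews and Clutterbuck [AC]. The relation is preserved when $W$ is translated or a convex $C^1$ function is added to it. In particular, it is unaffected by external fields.

**Lemma 1.** Let $w$ be a reference potential. Then $W\succeq w$ in each of the following cases:

1. $W\in C^2$ and $\operatorname{Hess}W(x)\ge w''(|x|)\,\mathrm{Id}$ for all $x$. In particular, $w\succeq w$.
2. $W(x)=w(|x|)$, for any $\nu$.

*Proof.* Put $s_1=x\cdot e$ and $s_2=y\cdot e$, so that $s_1-s_2=2r$. In case 1, the left side of (2) is at least $\int_{s_2}^{s_1}w''\ge\int_{-r}^rw''=2w'(r)$.

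In case 2, it equals $s_1g(|x|)-s_2g(|y|)$, where $g(s)=w'(s)/s$ is nondecreasing. If $s_2\le0\le s_1$, this is at least $w'(s_1)+w'(|s_2|)\ge2w'(r)$, by convexity of $w'$ on $[0,\infty)$. If $s_2>0$, then $|x|\ge\max(|y|,r)$, so it is at least $2rg(|x|)\ge2w'(r)$. The case $s_1<0$ is symmetric. ∎

The *reference crystal* has $\nu=1$, mass $m$, potential $w$ at every site and couplings $J_{\ell\ell'}$. We mark its objects with a tilde and write $z_\ell$ for its loops.

Let $E_0<E_1<\cdots$ be the eigenvalues of $p^2/2m+w(q)$, and put
$$
\gamma=E_1-E_0,\qquad \Delta_m=\inf_{n\ge1}(E_n-E_{n-1}).
$$
Let $\Gamma(\tau)=\langle z(0)z(\tau)\rangle\ge0$ be the two-point function of this single oscillator at inverse temperature $\beta$. By [KKK, proof of Thm 4.3],
$$
\chi_\beta:=\int_0^\beta\Gamma(\tau)\,d\tau\le\frac1{m\Delta_m^2}. \tag{3}
$$

**Theorem A (stabilization).** Let $\nu,d\ge1$, let $w$ be a reference potential, and suppose $W_\ell\succeq w$ for all $\ell$.

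**(a)** If the reference crystal has a unique tempered Gibbs measure at inverse temperature $\beta$, then $|\mathcal G^{\rm t}|\le1$ at that $\beta$.

**(b)** The hypothesis of (a) holds if $\hat J\chi_\beta<1$. Hence it holds at every temperature if $\hat J<m\Delta_m^2$. When $\hat J\chi_\beta<1$, we also have, for all $\Lambda$, $h$ and unit vectors $e,e'$,
$$
\big|\operatorname{Cov}_{\Lambda,h}\big(e\cdot\omega_\ell(\tau),\,e'\cdot\omega_{\ell'}(\tau')\big)\big|\le Y_{\ell\ell'}(\tau-\tau'),\qquad
Y_{\ell\ell'}:=\sum_{n\ge0}(J^n)_{\ell\ell'}\,\Gamma^{*(n+1)} .
$$

**(c)** The gaps above the ground state satisfy $\operatorname{gap}H_\Lambda\ge\operatorname{gap}\widetilde H_\Lambda$ for every finite $\Lambda$. If $\hat J<m\gamma^2$, then
$$
\operatorname{gap}H_\Lambda\ge\sqrt{\gamma^2-\hat J/m}.
$$

Under the standing assumptions of [KKK], $\mathcal G^{\rm t}$ is nonempty, so (a) and (b) give exactly one state. Part (a) is optimal for the class defined by $(w,J)$, since the reference crystal belongs to that class.

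By Lemma 1, the theorem settles the vector uniqueness problem, with exactly the scalar constant, for
$$
W(x)=\sum_{s=1}^p b_s|x|^{2s},\qquad b_1\in\mathbb R,\quad b_2,\dots,b_{p-1}\ge0,\quad b_p>0,\quad p\ge2 .
$$
These are the polynomials for which [KKK] compares stabilization with ordering. The theorem also covers $|x|^{2p}$ plus an arbitrary polynomial of lower degree, with a suitable polynomial $w$.

We do not claim the scalar constant for every $W=v(|x|^2)$ with $v$ merely convex. That hypothesis, used in [KKK, §4.5], is weaker than monotonicity of $w''$.

**Theorem B (coexistence).** Let $\nu=1$, $d\ge2$ and $m>0$. Let $W$ be any continuous function satisfying (1). Consider the crystal with potential $W(x)-hx$ and nearest-neighbour coupling $J>0$. There is $J_*=J_*(d,m,W)$ such that, whenever
$$
J\ge J_*\quad\text{and}\quad\beta\ge J^{-1/2},
$$
there exists $h_*\in\mathbb R$ at which $|\mathcal G^{\rm t}|>1$ and the pressure is not differentiable in $h$.

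Compared with [KKK, Thm 3.25], this removes the condition on the mass, includes $d=2$, and gives one threshold for all low temperatures.

Theorem A rests on a finite-dimensional inequality. Let $I$ be a finite set, with couplings $\mathbf J,J$ as above. Let $\langle\cdot\rangle_h$ and $\langle\cdot\rangle^\sim_a$ be the probability measures with densities proportional to $e^{-S}$ on $(\mathbb R^\nu)^I$ and $e^{-\widetilde S}$ on $\mathbb R^I$, where
$$
S(\sigma)=\sum_i\big(W_i(\sigma_i)-h_i\cdot\sigma_i\big)-\frac12\sum_{i,j}\sigma_i\cdot\mathbf J_{ij}\sigma_j,
$$
$$
\widetilde S(z)=\sum_i\big(w_i(z_i)-a_iz_i\big)-\frac12\sum_{i,j}J_{ij}z_iz_j .
$$

**Theorem C (comparison).** Let the $w_i$ be reference potentials and let $W_i\succeq w_i$. Suppose that $|h^1_i-h^2_i|\le2a_i$ for all $i$, and that $|F(\sigma)-F(\sigma')|\le\sum_ic_i|\sigma_i-\sigma_i'|$ with $c_i\ge0$. Then
$$
|\langle F\rangle_{h^1}-\langle F\rangle_{h^2}|\le2\sum_ic_i\langle z_i\rangle^\sim_a. \tag{4}
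$$

The case $\nu=1$, $W_i=w_i$, $\mathbf J=J$, $F=\sigma_o$ is the inequality of [ABBD, Ho]. Our proof uses the double induction of [DSS] and, like [ABBD, Ho], a parabolic maximum principle. To handle vector spins and general Lipschitz observables without any order structure, we combine these with the two-point method of [AC], which is the analytic form of reflection coupling [LR].

### 1.4 Results used without proof

We use the FKG inequality for scalar ferromagnets, Gaussian domination [FSS] and the chessboard estimate [FILS]. The last two are stated where they are needed.

We also use the following facts about scalar crystals with nonnegative couplings and a site-independent continuous potential satisfying (1).

**(P1)** $\mathcal G^{\rm t}\ne\emptyset$, and each $\mu\in\mathcal G^{\rm t}$ satisfies $\sup_\ell\mu(\|\omega_\ell\|_{L^2}^2)<\infty$ [KKK, Props 2.12, 2.13].

**(P2)** For $\xi\in\Omega^{\rm t}$, the family $\{\pi_\Lambda(\cdot|\xi)\}$ is weakly relatively compact, and its limit points as $\Lambda\uparrow\mathbb Z^d$ lie in $\mathcal G^{\rm t}$. Moreover $\sup_\Lambda\pi_\Lambda(\|\omega_\ell\|_\infty^2|\xi)<\infty$ for each $\ell$ [KP, §§4–5]. Consequently, if $\mathcal G^{\rm t}=\{\mu\}$, then $\pi_\Lambda(f|\xi)\to\mu(f)$ for every continuous local $f$ of at most linear growth.

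**(P3)** Suppose the crystal is translation invariant. If $\mathcal G^{\rm t}=\{\mu\}$, then the periodic measures converge to $\mu$, and $\mu$ is ergodic. If the pressure is differentiable at $h$, then $\mathcal G^{\rm t}$ is a singleton at $h$ [KKK, Lemma 2.20, Props 2.11, 2.21, 2.26].

## 2. Proof of Theorem C

### Step 1. Regularization

Call a system *regular* if, for every $i$:

- $\nabla W_i$ and $w_i'$ are globally Lipschitz;
- $w_i$ is even, $W_i\succeq w_i$ and $w_i\succeq w_i$;
- $\liminf_{r\to\infty}w_i'(r)/r>\sum_jJ_{ij}$.

Here the $w_i$ need not be reference potentials. We claim that it suffices to prove (4) for regular systems.

Let $W\succeq w$, with $w$ a reference potential. Then $W+K|x|^2/2$ is convex for $K=|w''(0)|$. For small $\varepsilon>0$, define
$$
W^\varepsilon(x)=\min_p\Big\{W(p)+\frac{|x-p|^2}{2\varepsilon}\Big\}.
$$
The minimizer $p(x)$ is unique and Lipschitz. It satisfies $x=p+\varepsilon\nabla W(p)$, and $\nabla W^\varepsilon(x)=(x-p(x))/\varepsilon$. Define $w^\varepsilon$ and $\tilde p$ in the same way.

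Write $x-y=2re$ and $p(x)-p(y)=2\rho e'$, with $\rho\ge0$ and $|e'|=1$. By (2),
$$
2r\ge(x-y)\cdot e'\ge2\rho+2\varepsilon w'(\rho).
$$
Hence $\rho\le\tilde p(r)$, and therefore
$$
(\nabla W^\varepsilon(x)-\nabla W^\varepsilon(y))\cdot e\ge\frac{2(r-\tilde p(r))}{\varepsilon}=2(w^\varepsilon)'(r).
$$
Thus $W^\varepsilon\succeq w^\varepsilon$, and likewise $w^\varepsilon\succeq w^\varepsilon$. Also $(w^\varepsilon)'(r)/r\to1/\varepsilon$ as $r\to\infty$. So the modified system is regular for small $\varepsilon$. Since $W^\varepsilon\uparrow W$ and $w^\varepsilon\uparrow w$ as $\varepsilon\downarrow0$, dominated convergence proves the claim.

### Step 2. A variance bound

In a regular system there are $\kappa>0$ and $C$, independent of the fields, such that
$$
(\nabla S(\sigma)-\nabla S(\sigma'))\cdot(\sigma-\sigma')\ge\kappa|\sigma-\sigma'|^2-C.
$$
Take $\sigma'=\langle\sigma\rangle_h$ and average over $\sigma$. Integration by parts shows that the left side has mean $\nu|I|$. Hence
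$$
\sup_h\big\langle|\sigma-\langle\sigma\rangle_h|^2\big\rangle_h<\infty. \tag{5}
$$
If $|\sigma_k|^2/2t$ is added to $S$, the same argument gives
$$
\big\langle|\sigma_k-\langle\sigma_k\rangle|^2\big\rangle\le C't, \tag{6}
$$
uniformly in $t>0$ and in the fields. Both bounds also hold for the scalar system, because $w_i\succeq w_i$.

### Step 3. Induction and heat flow at one site

We use lexicographic induction on $(|I|,|\operatorname{supp}a|)$, simultaneously for all regular systems, fields and observables. If $a=0$, both sides of (4) vanish. This includes the case $I=\emptyset$.

Otherwise fix $k$ with $a_k>0$. For $n=1,2$, take the system with field $h^n$ and set the field at $k$ to zero. Let $Z^n_0(x)$ be the marginal density of $\sigma_k$, and let $G^n_0(x)$ be the conditional expectation of $F$ given $\sigma_k=x$. With $\varphi_t$ the centred Gaussian density of covariance $t\,\mathrm{Id}$, put
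$$
Z^n_t=\varphi_t*Z^n_0,\qquad b^n_t=\nabla\log Z_t^n,\qquad G_t^n=\frac{\varphi_t*(Z^n_0G^n_0)}{Z_t^n}.
$$
Define $\tilde b_t$ and $\widetilde G_t$ in the same way from the scalar system, the field $a$ and the observable $\widetilde F=\sum_ic_iz_i$.

Let $\langle\cdot\rangle_{t,x}$ denote any of the three systems, with $|\cdot|^2/2t$ added to the potential at $k$ and the field at $k$ equal to $x/t$. The modified systems are again regular, and
$$
G_t(x)=\langle F\rangle_{t,x},\qquad b_t(x)=\frac{\langle\sigma_k\rangle_{t,x}-x}{t}. \tag{7}
$$

Let $\Phi$ be $G$ or a component of $b$. Both $Z$ and $Z\Phi$ solve the heat equation, so
$$
\partial_t\Phi=\tfrac12\Delta\Phi+b\cdot\nabla\Phi. \tag{8}
$$
The function $\Phi_0$ is Lipschitz, by regularity and by (5) on $I\setminus\{k\}$. Moreover $\Phi_t(x)=\langle\Phi_0(\sigma_k)\rangle_{t,x}$. Therefore
$$
\nabla\Phi_t(x)=t^{-1}\operatorname{Cov}_{t,x}(\Phi_0(\sigma_k),\sigma_k),
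$$
which is bounded uniformly in $(t,x)$ by (6). Since $Z_0$ and $Z_0\Phi_0$ are continuous and integrable, $\Phi$ is jointly continuous up to $t=0$. In particular, it has at most linear growth, uniformly on bounded time intervals. Finally, FKG gives $\partial_r\widetilde G_t\ge0$.

For $u\in\mathbb R^\nu$, $r\ge0$ and $|e|=1$, put $x=u+re$ and $y=u-re$. Define
$$
D=(b_t^1(x)-b_t^2(y))\cdot e-2\tilde b_t(r),\qquad
R=G_t^1(x)-G_t^2(y)-2\widetilde G_t(r).
$$
We shall prove that $D\le0$ and $R\le0$.

### Step 4. Boundary values

*At $t=0$.* Conditioning at $k$ produces the fields $h^1_j+\mathbf J_{jk}x$ and $h^2_j+\mathbf J_{jk}y$ on $I\setminus\{k\}$. They differ by at most $2(a_j+J_{jk}r)$, which is twice the corresponding scalar field. So the induction hypothesis on $I\setminus\{k\}$ applies.

Changing the $k$-th argument of $F$ from $x$ to $y$ changes $F$ by at most $2c_kr$. Together with the induction hypothesis, this gives $R\le0$. Next,
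$$
b^n_0(x)=-\nabla W_k(x)+\Big\langle\sum_j\mathbf J_{kj}\sigma_j\,\Big|\,\sigma_k=x\Big\rangle_{h^n},
$$
and similarly for $\tilde b_0$. Apply (2) to the first term. Apply the induction hypothesis to $e\cdot\sum_j\mathbf J_{kj}\sigma_j$, which has Lipschitz constants $J_{kj}$. This gives $D\le0$.

*At $r=0$, $t>0$.* Now $x=y$. The two fields at $k$ in (7) coincide, and the scalar field at $k$ is zero. The scalar field therefore has smaller support than $a$, and the induction hypothesis applies to the modified systems. Using it for $F$ and for $e\cdot\sigma_k$ gives $R\le0$ and $D\le0$.

### Step 5. The maximum principle

At a point with $r>0$, complete $e$ to an orthonormal basis $e,e_2,\dots,e_\nu$. Let $\partial^2_{(f,g)}$ denote the second derivative along the straight line $s\mapsto(x+sf,y+sg)$. Put
$$
\mathcal A=\frac12\partial^2_{(e,-e)}+\frac12\sum_{j\ge2}\partial^2_{(e_j,e_j)}+b_t^1(x)\cdot\nabla_x+b_t^2(y)\cdot\nabla_y .
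$$
On functions of $x$ alone or of $y$ alone, $\mathcal A$ is the operator on the right of (8).

Along the lines in the second-order terms, $e$ is locally constant. The variable $r$ moves with unit speed along the first line and is constant along the others. Write $v=b_t^1(x)-b_t^2(y)$ and $v^\perp=v-(v\cdot e)e$. The first-order part of $\mathcal A$ maps $r$ to $v\cdot e/2$ and $e$ to $v^\perp/2r$. Hence (8) gives
$$
(\partial_t-\mathcal A)(v\cdot e)=-\frac{|v^\perp|^2}{2r},\qquad
(\partial_t-\mathcal A)\widetilde\Phi(r)=-\frac12D\,\partial_r\widetilde\Phi
\quad\text{for }\widetilde\Phi\in\{\tilde b,\widetilde G\}.
$$
Consequently,
$$
(\partial_t-\mathcal A)D\le D\,\partial_r\tilde b,\qquad
(\partial_t-\mathcal A)R=D\,\partial_r\widetilde G. \tag{9}
$$

Fix $T<\infty$ and put $\Psi=1+|x|^2+|y|^2$. On $[0,T]$ we have $\mathcal A\Psi\le C\Psi$ and $|\partial_r\tilde b|\le C$ for some $C$. Take $\lambda>2C$ and $\eta>0$.

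Suppose that $M=\exp(-\lambda t)D-\eta\Psi$ is positive somewhere with $t\le T$. By linear growth, $M$ attains a positive maximum. By Step 4, this happens at a point with $t>0$ and $r>0$. At that point,
$$
0\le(\partial_t-\mathcal A)M\le(C-\lambda)\exp(-\lambda t)D+C\eta\Psi<0,
$$
a contradiction. Letting $\eta\downarrow0$ gives $D\le0$.

Since $\partial_r\widetilde G\ge0$, (9) now gives $(\partial_t-\mathcal A)R\le0$. The same argument shows that $R\le0$.

Finally take $x=th^1_k$ and $y=th^2_k$. Then $r\le ta_k$, so
$$
G^1_t(th_k^1)-G^2_t(th^2_k)\le2\widetilde G_t(ta_k).
$$
By (7), letting $t\to\infty$ gives $\langle F\rangle_{h^1}-\langle F\rangle_{h^2}\le2\langle\widetilde F\rangle^\sim_a$. Applying this also to $-F$ completes the induction. ∎

## 3. Proof of Theorem A

### 3.1 Passage to loops

Let $c=(c_\ell)$ be finite positive measures on $S_\beta$, and write $(c,u)=\sum_\ell\int u_\ell\,dc_\ell$. Call $F$ *$c$-Lipschitz* if $|F(\omega)-F(\omega')|\le(c,|\omega-\omega'|)$. We claim that, for such $F$ and for $L^2$ fields with $|h^1_\ell(\tau)-h^2_\ell(\tau)|\le2a_\ell(\tau)$,
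$$
|\langle F\rangle_{\Lambda,h^1}-\langle F\rangle_{\Lambda,h^2}|\le2\big(c,\langle z\rangle^\sim_{\Lambda,a}\big). \tag{10}
$$

Divide $S_\beta$ into $n\ge3$ steps of length $\varepsilon$. Replace the integral of $\mathcal V_\Lambda$ by its Riemann sum. In $F$ and in the field term, replace $\omega$ by its piecewise linear interpolation.

The values on the grid form a system as in Theorem C. Its potentials are $\varepsilon W_\ell+m|x|^2/\varepsilon\succeq\varepsilon w+mr^2/\varepsilon$. Its spatial couplings are $\varepsilon\mathbf J$, and its temporal couplings are $(m/\varepsilon)\mathrm{Id}$. The fields and Lipschitz constants are obtained by integrating $h$, $a$ and $c$ against the nonnegative hat functions. So (4) applies.

To let $n\to\infty$, write $\omega=x+B$ with $B$ a bridge, and use $\mathcal V_\Lambda(x)\ge|x|^2-C$. All integrands are bounded by
$$
C\exp\big(-\beta(|x|-\|B\|_\infty)_+^2+C|x|+C\|B\|_\infty\big),
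$$
which is integrable. Dominated convergence proves (10).

Let $K_{\ell\ell'}(\tau-\tau')=\langle z_\ell(\tau)z_{\ell'}(\tau')\rangle^\sim_{\Lambda,0}$, regarded also as an integral operator. Apply (10) with the fields $h\pm sf$ and $a=s|f|$, and let $s\downarrow0$. This gives
$$
\Big|\operatorname{Cov}_{\Lambda,h}\Big(F,\sum_\ell\int f_\ell\cdot\omega_\ell\,d\tau\Big)\Big|\le(c,K|f|). \tag{11}
$$
Integrating along a segment of fields gives
$$
|\langle F\rangle_{\Lambda,h^1}-\langle F\rangle_{\Lambda,h^2}|\le(c,K|h^1-h^2|). \tag{12}
$$
For a single site, $K$ is convolution with $\Gamma$.

### 3.2 Part (a)

Let $F$ be a bounded Lipschitz function of finitely many values $\omega_\ell(\tau)$. For $\xi,\xi'\in\Omega^{\rm t}$, the scalar configuration $\eta=|\xi-\xi'|/2$ is tempered. By (10), for large $\Lambda$,
$$
|\pi_\Lambda(F|\xi)-\pi_\Lambda(F|\xi')|\le2\big(c,\tilde\pi_\Lambda(z|\eta)\big).
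$$
The unique reference Gibbs measure is invariant under $z\mapsto-z$. By (P2), the right side therefore tends to zero as $\Lambda\uparrow\mathbb Z^d$.

For $\mu,\mu'\in\mathcal G^{\rm t}$, integrate the left side against $\mu(d\xi)\mu'(d\xi')$. Bounded convergence and the DLR equations give $\mu(F)=\mu'(F)$. Such functions $F$ determine the measure. ∎

### 3.3 Part (b)

Assume $\hat J\chi_\beta<1$. We apply Dobrushin's argument, in the form of [Fö], to the reference crystal. Inequalities (10)–(12) hold for this crystal too, since $w\succeq w$.

Fix $\Lambda$ and scalar fields $h^1,h^2$, and put $f=|h^1-h^2|$. Call a family $u=(u_\ell)$ of nonnegative continuous functions an *estimate* if
$$
|\langle F\rangle^\sim_{\Lambda,h^1}-\langle F\rangle^\sim_{\Lambda,h^2}|\le(c,u)
$$
for all $c$ and all $c$-Lipschitz $F$. By independent coupling, a sufficiently large constant is an estimate.

Let $F^n$ be the conditional expectation of $F$, in the field $h^n$, given all loops except the one at $k$. By (12) for a single site,
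$$
|F^1-F^2|\le\int\Gamma*f_k\,dc_k.
$$
By the same inequality, $F^n$ is $c'$-Lipschitz, with $c'_k=0$ and $c'_\ell=c_\ell+J_{k\ell}(\Gamma*c_k)\,d\tau$ for $\ell\ne k$. So an estimate remains an estimate when $u_k$ is replaced by $\Gamma*(f_k+\sum_\ell J_{k\ell}u_\ell)$.

Average these updates over $k\in\Lambda$. The resulting map preserves estimates, and it contracts the supremum norm by the factor $1-(1-\hat J\chi_\beta)/|\Lambda|$. Its fixed point is therefore an estimate. The fixed point solves $u=\Gamma*(f+J_\Lambda u)$, where $J_\Lambda$ is the restriction of $J$ to $\Lambda$, so it is at most $Yf$. Hence
$$
|\langle F\rangle^\sim_{\Lambda,h^1}-\langle F\rangle^\sim_{\Lambda,h^2}|\le(c,Y|h^1-h^2|). \tag{13}
$$

Take $F=z_\ell(\tau)$ and differentiate at zero field. Since both kernels are continuous, we obtain $K\le Y$ pointwise. Now (11), with $f$ approximating a point mass, gives the covariance bound.

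Let $\mu,\mu'$ be tempered Gibbs measures of the reference crystal, and let $F$ be as in §3.2. Integrate (13) over the two boundary conditions. Use (P1) and the bound $\|\Gamma^{*(n+1)}*g\|_\infty\le\chi_\beta^n\|\Gamma\|_{L^2}\|g\|_{L^2}$. We get
$$
|\mu(F)-\mu'(F)|\le C\sum_\ell c_\ell(S_\beta)\sum_{n\ge0}\chi_\beta^n\sum_{\ell'\notin\Lambda}(J^{n+1})_{\ell\ell'} .
$$
The right side tends to zero as $\Lambda\uparrow\mathbb Z^d$, by dominated convergence. So the reference measure is unique. The statement for all temperatures follows from (3). ∎

### 3.4 Part (c)

Shift $H=H_\Lambda$ and $\widetilde H=\widetilde H_\Lambda$ so that their ground energies are zero. Let $\psi$ and $\tilde\psi$ be their positive normalized ground states. Put $P_tF=\psi^{-1}e^{-tH}(F\psi)$, and define $\widetilde P_t$ likewise.

Let $\widetilde F=\sum_\ell z_\ell$, and let $g$ be the bottom of the support of the spectral measure of $\widetilde F\tilde\psi$ for $\widetilde H$. This vector is odd, so $g\ge\operatorname{gap}\widetilde H$.

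*Comparison of gaps.* Suppose $|F(x)-F(y)|\le\sum_\ell|x_\ell-y_\ell|$, and put $r_\ell=|x_\ell-y_\ell|/2$. Repeat the discretization of §3.1 for paths on $[0,T]$ with a free endpoint, started at $x$, $y$ and $r$ respectively. The starting points enter only as the fields $mx/\varepsilon$, $my/\varepsilon$ and $mr/\varepsilon$ on the first time slice. So Theorem C applies.

In the continuum limit, the expectation of $F(\omega(t))$ for paths started at $x$ is
$$
\frac{e^{-tH}\big(F\,e^{-(T-t)H}1\big)(x)}{e^{-TH}1(x)} .
$$
We have $e^{-H}1\in L^2$, and the kernel of $e^{-tH}$ has a Gaussian upper bound. Hence this expression tends to $P_tF(x)$ as $T\to\infty$. Therefore
$$
|P_tF(x)-P_tF(y)|\le2\widetilde P_t\widetilde F(r)=O(e^{-gt})\qquad(t\to\infty). \tag{14}
$$

Choose such an $F\in C_c^\infty$ for which $F\psi$ has a nonzero projection $\phi$ onto the first excited eigenspace of $H$. The function $\phi/\psi$ is not constant, and
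$$
e^{t\operatorname{gap}H}\big(P_tF(x)-P_tF(y)\big)\to(\phi/\psi)(x)-(\phi/\psi)(y).
$$
So (14) gives $\operatorname{gap}H\ge g\ge\operatorname{gap}\widetilde H$.

*The explicit bound.* Fix $\kappa>0$ with $\kappa^2<\gamma^2-\hat J/m$. For even nonnegative $f$ on $S_\beta$, put
$$
N(f)=\int_{-\beta/2}^{\beta/2}f(\tau)\cosh(\kappa\tau)\,d\tau .
$$
Then $N(f_1*f_2)\le N(f_1)N(f_2)$. Indeed, reducing $\tau+\tau'$ modulo $\beta$ can only decrease $\cosh\kappa(\tau+\tau')$, and the $\sinh$ terms in the addition formula integrate to zero.

Normalize $E_0=0$, and let $q_{jk}$ be the matrix elements of $q$ for the single oscillator. For $0\le\tau\le\beta$,
$$
\Gamma(\tau)=\frac{\sum_{j,k}|q_{jk}|^2e^{-\tau E_j-(\beta-\tau)E_k}}{\sum_ke^{-\beta E_k}}.
$$
Since $q_{00}=0$, separating the terms with $k=0$ shows that $\Gamma(\tau)\le Ce^{-\gamma|\tau|}$ for $|\tau|\le\beta/2$, uniformly in $\beta\ge1$. Dominated convergence and the sum rule $\sum_j2E_j|q_{j0}|^2=1/m$ give
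$$
\lim_{\beta\to\infty}N(\Gamma)=\sum_{j\ge1}\frac{2E_j|q_{j0}|^2}{E_j^2-\kappa^2}\le\frac1{m(\gamma^2-\kappa^2)}.
$$
Thus $\lim_{\beta\to\infty}\hat JN(\Gamma)<1$. As $\chi_\beta\le N(\Gamma)$, the bound $K\le Y$ holds for large $\beta$. It shows that $N(\sum_{\ell,\ell'}K_{\ell\ell'})$ stays bounded as $\beta\to\infty$. By Fatou's lemma,
$$
\int_{\mathbb R}\big(\widetilde F\tilde\psi,\,e^{-|\tau|\widetilde H}\widetilde F\tilde\psi\big)_{L^2}\cosh(\kappa\tau)\,d\tau<\infty .
$$
Hence $g\ge\kappa$. Now let $\kappa\uparrow\sqrt{\gamma^2-\hat J/m}$. ∎

## 4. Proof of Theorem B

We use a Peierls argument for the time-zero variables $x_\ell=\omega_\ell(0)$, followed by a continuity argument in the style of [KS]. The main estimate is Lemma 3, which is uniform in the field and the temperature.

Work first on a torus of even side with $N$ sites, and let $\mathbb P$ be the periodic measure. The Hamiltonian is
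$$
H=\sum_\ell\mathsf h_\ell+\frac J2\sum_{\text{edges }e}(\nabla_ex)^2,\qquad
\mathsf h=\frac{p^2}{2m}+U,\qquad U(x)=W(x)-hx-dJx^2 .
$$
Let $\lambda$ be the ground energy of $\mathsf h$. Put $t=\frac12J^{-1/2}$, so that the hypothesis on $\beta$ reads $\beta\ge2t$.

**Lemma 2 (steep edges).** There is $\varepsilon_1(J)$, independent of $N$, $h$ and $\beta\ge2t$, such that $\varepsilon_1(J)\to0$ as $J\to\infty$ and, for every set $B$ of edges,
$$
\mathbb P(|\nabla_ex|>1\text{ for all }e\in B)\le\varepsilon_1(J)^{|B|}.
$$

*Proof.* Discretize time into an even number $n$ of steps of length $\varepsilon=\beta/n$. This gives a nearest-neighbour ferromagnet on a $(d+1)$-dimensional torus with single-spin measure $e^{-\varepsilon U}dx$. Its gradient energy is $\frac12(\omega,L\omega)$, where
$$
L=\frac m\varepsilon(-\Delta_{\rm time})+\varepsilon J(-\Delta_{\rm space}).
$$
Gaussian domination [FSS] states that $\mathbb E\exp(f,\omega)\le\exp\frac12(f,L^{-1}f)$ for real $f$ with zero sum. It requires no symmetry of the single-spin measure.

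Suppose $f$ is supported at time zero and is a normalized eigenvector of $-\Delta_{\rm space}$, with eigenvalue $s\in(0,4d]$. Then
$$
(f,L^{-1}f)=\frac1\beta\sum_{-n/2<j\le n/2}\frac1{4m\varepsilon^{-2}\sin^2(\pi j/n)+Js}
\le\frac1\beta\sum_{j\in\mathbb Z}\frac1{16mj^2/\beta^2+Js}
\le\frac1{\beta Js}+\frac1{\sqrt{mJs}} .
$$
Now take $f=\nabla^*b$ at time zero, expand it in eigenvectors, and let $n\to\infty$. We obtain
$$
\mathbb E\exp\Big(\sum_eb_e\nabla_ex\Big)\le\exp\Big(\frac{\alpha_J}2\sum_eb_e^2\Big),\qquad
\alpha_J=\big(1+2\sqrt{d/m}\big)J^{-1/2}.
$$
Take $b_e=\pm1/\alpha_J$ on $B$ and zero elsewhere, apply Markov's inequality, and sum over the signs. This proves the lemma with $\varepsilon_1=2\exp(-1/(2\alpha_J))$. ∎

Let $k(x)$ be the diagonal of the kernel of $e^{-2t(\mathsf h-\lambda)}$, and put $\Theta(x)=\min_{[x-1,x+1]}U-\lambda$.

**Lemma 3 (unfavourable sites).** For every Borel set $A\subset\mathbb R$, every set $B$ of sites, every $h$ and every $\beta\ge2t$,
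$$
\mathbb P(x_\ell\in A\text{ for all }\ell\in B)\le\Big(e^{\sqrt{d/(2m)}}\int_Ak(x)\,dx\Big)^{|B|/2}. \tag{15}
$$
Moreover, wherever $\Theta(x)>0$,
$$
k(x)\le\Big(\sqrt J+\frac2m\Big)\sqrt{\frac m{2\Theta(x)}}. \tag{16}
$$

*Proof.* We first bound the ground energy $E$ of $H$. Let $\psi$ be the normalized ground state of $\mathsf h$. Let $g^2$ be the centred Gaussian density of variance $s$, and put $\psi_y(x)=g(x-y)\psi(x)$. Then $\int\|\psi_y\|^2dy=1$ and
$$
\int\big(\psi_y,[\mathsf h+dJ(x-y)^2]\psi_y\big)\,dy=\lambda+\frac1{8ms}+dJs .
$$
Optimize over $s$, and choose $y$ whose Rayleigh quotient is at most this average. Use the product of $N$ normalized copies of $\psi_y$ as a trial state. Its gradient energy is $NdJ$ times the one-site variance. Hence
$$
E\le N\Big(\lambda+\sqrt{dJ/(2m)}\Big). \tag{17}
$$

Let $\mathbf 1$ be the indicator of $A^N$, and let $Z=\operatorname{Tr}e^{-\beta H}\ge e^{-\beta E}$. Hölder's inequality for Schatten norms, together with $\beta/t\ge2$, gives
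$$
\frac{\operatorname{Tr}(\mathbf 1e^{-\beta H})}Z
\le\|\mathbf 1e^{-tH}\|_{\beta/t}\,Z^{-t/\beta}
\le\|\mathbf 1e^{-tH}\|_2\,e^{tE}
=\big[\operatorname{Tr}(\mathbf 1e^{-2t(H-E)})\big]^{1/2}.
$$
In the Feynman–Kac formula for the last trace, drop the nonnegative gradient energy and use (17). This proves (15) when $B$ is the whole torus.

The measure is reflection positive in planes between sites. The chessboard estimate [FILS] therefore gives
$$
\mathbb P(x_\ell\in A\text{ for all }\ell\in B)\le\mathbb P(x_\ell\in A\text{ for all }\ell)^{|B|/N},
$$
which proves (15) in general.

For (16), note that $k(x)$ is the supremum of $\phi(x)^2$ over functions $\phi=e^{-t(\mathsf h-\lambda)}f$ with $f$ real and $\|f\|_2=1$. Let $Q\ge0$ be the quadratic form of $\mathsf h-\lambda$. Each such $\phi$ satisfies $\|\phi\|_2\le1$ and $Q(\phi)\le1/(2t)=\sqrt J$.

Let $\zeta_1(y)$ and $\zeta_2(y)$ be the cosine and sine of $\frac\pi2\min(|y-x|,1)$. The IMS localization formula gives
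$$
Q(\zeta_1\phi)+Q(\zeta_2\phi)\le Q(\phi)+\frac{\pi^2}{8m}\le\sqrt J+\frac2m .
$$
The function $u=\zeta_1\phi$ is supported in $[x-1,x+1]$, and $u(x)=\phi(x)$. Therefore
$$
Q(u)\ge\int\Big(\frac{u'^2}{2m}+\Theta(x)u^2\Big)\ge\sqrt{\frac{2\Theta(x)}m}\int|uu'|\ge\sqrt{\frac{2\Theta(x)}m}\,\phi(x)^2 .
$$
Since $Q(\zeta_2\phi)\ge0$, this proves (16). ∎

### Two consequences of Lemma 3

Fix $R>2$. Test $\mathsf h$ with a fixed smooth function supported in $[R,R+1]$ if $h\ge0$, and with its mirror image if $h<0$. This gives
$$
\lambda\le C_R-|h|R-dJR^2, \tag{18}
$$
where $C_R$ does not depend on $h$ or $J$.

*Small displacements.* For $|x|\le1$, (18) gives $\Theta(x)\ge dJ(R^2-4)-C_R'$. Since $R$ is arbitrary, $\Theta(x)/J\to\infty$ as $J\to\infty$, uniformly in $h$ and in $|x|\le1$. By Lemma 3, there is $\varepsilon_2(J)\to0$, independent of $N$, $h$ and $\beta\ge2t$, such that
$$
\mathbb P(|x_\ell|<1\text{ for all }\ell\in B)\le\varepsilon_2(J)^{|B|}. \tag{19}
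$$

*Large fields.* Fix $J$. For $h\ge0$ and $x\le1$, conditions (1) and (18) with $R=3$ give $\Theta(x)\ge A'|x|^{2+\delta}+h-C$ for some $A'>0$. By (16) and dominated convergence, $\int_{-\infty}^1k\to0$ as $h\to+\infty$. The case $h\to-\infty$ is analogous. Thus, uniformly in $N$,
$$
\mathbb P(x_0<1)\to0\quad(h\to+\infty),\qquad \mathbb P(x_0>-1)\to0\quad(h\to-\infty). \tag{20}
$$

### Conclusion of the proof

Call an edge *bad* if $|\nabla_ex|>1$ or if one of its endpoints has $|x_\ell|<1$. Otherwise call it *good*.

Suppose all edges of a finite set $B$ are bad. Then either at least $|B|/2$ of them satisfy $|\nabla_ex|>1$, or at least $|B|/(4d)$ of their endpoints satisfy $|x_\ell|<1$. For $J$ so large that $\varepsilon_1,\varepsilon_2\le1$, Lemma 2 and (19) give
$$
\mathbb P(\text{all edges of }B\text{ are bad})\le\rho^{|B|},\qquad
\rho=2\varepsilon_1^{1/2}+4\varepsilon_2^{1/(4d)}. \tag{21}
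$$
Choose $J_*=J_*(d,m,W)$ so that $2d\sum_{n\ge4}n(3\rho)^n\le1/4$ for all $J\ge J_*$.

Fix $J\ge J_*$ and $\beta\ge J^{-1/2}$. Suppose, for a contradiction, that $\mathcal G^{\rm t}=\{\mu_h\}$ for every $h$. By (P3), $\mu_h$ is the limit of the periodic measures. The events in (20) and (21) are open, so these bounds also hold for $\mu_h$. Put
$$
\theta(x)=\max(-1,\min(1,x)),\qquad M(h)=\mu_h(\theta(x_0)).
$$

*First, $M$ never vanishes.* Take two sites in a common coordinate plane, and suppose no path of good edges in that plane joins them. By planar duality, either a dual circuit of bad edges surrounds one of them, or there is an infinite self-avoiding dual path of bad edges. By (21), the second event has probability zero, and the first has probability at most $2\sum_{n\ge4}n(3\rho)^n$.

Changing one coordinate at a time, we see that $0$ and any $\ell\ne0$ are joined by good edges with probability at least $3/4$. On that event, $\theta(x_0)\theta(x_\ell)=1$. Hence $\mu_h(\theta(x_0)\theta(x_\ell))\ge1/2$. Averaging over $\ell$ and using ergodicity gives
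$$
M(h)^2\ge\tfrac12\qquad\text{for every }h. \tag{22}
$$

*Second, $M$ is continuous.* Let $|h'-h|\le1$. By FKG, the bounded continuous local function $\xi\mapsto\pi_\Lambda^{h'}(\theta(x_0)|\xi)$ is increasing. FKG on the torus shows that the measures $\mu_h$ increase with $h$. The DLR equation therefore gives
$$
\int\pi^{h'}_\Lambda(\theta(x_0)|\xi)\,\mu_{h-1}(d\xi)\le M(h')\le\int\pi^{h'}_\Lambda(\theta(x_0)|\xi)\,\mu_{h+1}(d\xi).
$$
Let $h'\to h$, and then let $\Lambda\uparrow\mathbb Z^d$. By (P2) and bounded convergence, both outer terms tend to $M(h)$.

By (20), $M(h)\to\pm1$ as $h\to\pm\infty$. A continuous function with these limits has a zero, which contradicts (22). Hence $|\mathcal G^{\rm t}|>1$ at some $h_*$. By (P3), the pressure is not differentiable at $h_*$. ∎
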